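# The band width estimate for CMC initial data sets, by counting dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof, in every dimension, of the width estimate of Chai and Wan for constant mean curvature initial data on $\mathbb T^{n-1}\times[-1,1]$. The proof uses no index theory, no elliptic existence or regularity theory, and no minimal or marginally trapped hypersurfaces. They are replaced by the fact that a homogeneous linear system with more unknowns than equations has a nonzero solution.

## 1. Introduction

Let $n\ge2$, and let $g$ be a smooth metric on $M=\mathbb T^{n-1}\times[-1,1]$, with scalar curvature $R$. Put $\partial_\pm M=\mathbb T^{n-1}\times\{\pm1\}$. Let $\nu$ be the unit normal pointing inward on $\partial_-M$ and outward on $\partial_+M$, and let $H=\operatorname{div}_{\partial M}\nu$. For a symmetric 2-tensor $k$, set
$$2\mu_k=R-|k|^2+(\operatorname{tr}k)^2,\qquad J_k=\operatorname{div}\big(k-(\operatorname{tr}k)g\big),\qquad \theta_k=H+\operatorname{tr}_{\partial M}k .$$

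**Theorem** (Chai–Wan [CW, Theorem 1.1]). *Let $\sigma,\lambda\in\mathbb R$ and $t_-<t_+$, and let $\eta:[t_-,t_+]\to\mathbb R$ satisfy*
$$\sigma+\tfrac n{n-1}\eta^2-2\lambda\eta+2\eta'=0,\qquad \eta'<0 .$$
*Suppose that $\operatorname{tr}k=\lambda$ and $\mu_k-|J_k|\ge\sigma/2$ on $M$, that $\theta_k\le\eta(t_-)$ on $\partial_-M$, and that $\theta_k\ge\eta(t_+)$ on $\partial_+M$. Then*
$$\operatorname{dist}(\partial_-M,\partial_+M)\le t_+-t_- .$$

The condition $r_-<t_-<t_+<r_+$ in [CW] ensures that $\eta$ is defined on $[t_-,t_+]$. So this statement contains every case of their theorem.

### Earlier proofs

For $k=0$ the estimate goes back to Gromov [G]. Chai and Wan give three proofs of the general statement.

- For $n=3$, they use the existence theory and integral inequality for spacetime harmonic functions [HKK].
- For $n\le7$, they use the existence and regularity of stable marginally outer trapped hypersurfaces [E], together with the obstruction to positive scalar curvature on tori [SY, GL].
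- For all $n$, they use an elliptic boundary value problem for a Callias operator and the index formula of Cecchini and Zeidler [CZ]. For odd $n$, the index is computed by the Atiyah–Singer theorem with almost flat bundles. To reach all $n$, they use an index in the $KO$-theory of a $C^*$-algebra.

Later spinorial work on compact initial data sets [BBCH, Gl, L, Ch] also obtains its spinors from index theorems for boundary value problems. I know of no earlier proof in all dimensions that is simpler than the third one above.

### What is new

The new step is Proposition 1. It produces approximate solutions of a Dirac equation from two finite-dimensional spaces whose dimensions differ by one. This replaces all of the index theory and boundary value theory, and it is the same for odd and even $n$. The spinors involved are finite sums of products of polynomials, Gaussians, sines and cosines, so no regularity question arises.

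Apart from calculus, including the divergence theorem for Lipschitz fields, we use four textbook facts.

1. **The Schrödinger–Lichnerowicz formula:** $D^2=\nabla^*\nabla+R/4$ on any spinor bundle [LM, Theorem II.8.8].
2. **Completeness:** the functions $x^me^{-x^2/2}$, $m\ge0$, span a dense subspace of $L^2(\mathbb R)$. Each of the families $\{\cos mx\}_{m\ge0}$ and $\{\sin mx\}_{m\ge1}$ spans a dense subspace of $L^2(0,\pi)$.
3. **Rellich's theorem:** on a bounded box, the inclusion $H^1\subset L^2$ is compact.
4. **Mazur's lemma:** the weak limit of a sequence in a Hilbert space is a norm limit of convex combinations of its terms.

The other ideas are known, and we prove them in the form needed. Proposition 2 is Witten's calculation [W] with the boundary condition of [CZ, CW]. The linear potential is that of the Bott–Dirac operator, which Wang, Xie and Yu [WXY] applied to scalar curvature through a Fredholm index homotopy. The shift of $k$ in Section 5 appears in [LLU] and [CW, Remark 2.5]. Controlling Galerkin approximations by a Gårding inequality and a test operator is standard in numerical analysis [S, Ci].

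## 2. The operator

Rescale the interval and lift all data to the universal cover $X=\mathbb R^{n-1}\times[0,\pi]$, with coordinates $x=(x',x_n)$. The lifted data are periodic in $x'$. The indices $i,j,l$ run from $1$ to $n$, and $a$ runs from $1$ to $n-1$.

Gram–Schmidt applied to $\partial_1,\dots,\partial_n$ gives a periodic $g$-orthonormal frame
$$e_i=\sum_{j\le i}A_{ij}\partial_j,\qquad A_{ii}>0,$$
with $e_n=\nu$ on $\partial X$.

Let $S=\Lambda^*\mathbb R^n$, with its standard orthonormal basis $\omega_I$, $I\subset\{1,\dots,n\}$. Let $E_i$ be exterior multiplication by $\omega_{\{i\}}$, and put
$$c_i=E_i-E_i^*,\qquad b_i=E_i+E_i^* .$$
These $2n$ constant matrices are orthogonal, anticommute pairwise, and exchange even and odd degrees. The $c_i$ are skew and the $b_i$ are symmetric.

Call $v\in S$ *tangential* if it involves only those $\omega_I$ with $n\notin I$. For tangential $v$ and $v'$,
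$$c_nv=b_nv,\qquad \langle c_nv,c_av'\rangle=\langle c_nv,b_av'\rangle=0. \tag{1}$$
Call a smooth function $u:X\to S$ *admissible* if it is tangential on $\partial X$ and decays rapidly together with all its derivatives. Then $\partial_au$ is also tangential on $\partial X$.

The frame makes $X\times S$ a real spinor bundle, with Clifford multiplication $c(e_i)=c_i$. Its spin connection and Dirac operator are
$$\nabla_iu=e_i(u)+\tfrac14\sum_{j,l}g(\nabla_{e_i}e_j,e_l)\,c_jc_lu,\qquad D=\sum_ic_i\nabla_i .$$
The connection is metric, satisfies the Leibniz rule for $c$, and commutes with every $b_l$.

For a bounded continuous function $h$ and a constant $\varepsilon>0$, define
$$B=D+h\,b_n+\varepsilon\sum_ax_ab_a .$$
We show that $B$ is never bounded below on admissible functions, and that a band which is too wide would make it bounded below.

By periodicity, Lebesgue measure and Riemannian measure are comparable. We use the first in Section 3 and the second in Section 4.

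## 3. Counting dimensions

Write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(X,dx;S)$.

**Proposition 1.** *For any $g$, $h$ and $\varepsilon$ as above, there are admissible $v_m$ with $\|v_m\|\to1$ and $\|Bv_m\|\to0$.*

*Proof.* In coordinates,
$$B=\sum_{j\le i}A_{ij}c_i\partial_j+\varepsilon\sum_ax_ab_a+Z,$$
where $Z$ is a bounded matrix function. For a small $\delta>0$, put
$$T=\sum_l\delta^{2l}c_l\partial_l+\sum_a\delta^{2a}x_ab_a,\qquad \|u\|_1^2=\|u\|^2+\sum_j\|\partial_ju\|^2+\sum_a\|x_au\|^2 .$$

**Step 1: an estimate.** We claim that for small $\delta$ there are $\alpha,C>0$ such that
$$(Bu,Tu)\ge\alpha\|u\|_1^2-C\|u\|\,\|u\|_1\qquad\text{for all admissible }u. \tag{2}$$

Expand $\langle Bu,Tu\rangle$. The terms with the same matrix $c_i$ or $b_a$ on both sides add up to
$$\sum_{j\le i}\delta^{\,i-j}A_{ij}\,\langle\delta^j\partial_ju,\delta^i\partial_iu\rangle+\varepsilon\sum_a\delta^{2a}x_a^2|u|^2 .$$
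The $A_{ii}$ have a positive lower bound, and the coefficients with $j<i$ are $O(\delta)$. So for a fixed small $\delta$, the integral of this expression is at least $\alpha(\|u\|_1^2-\|u\|^2)$ for some $\alpha>0$.

It remains to show that every other term has integral $O(\|u\|\|u\|_1)$. This is clear for $\langle Zu,Tu\rangle$. Terms with two different matrices $b_a$ vanish pointwise. Each remaining term is a smooth periodic function times one of
$$2\langle c_i\partial_ju,c_l\partial_lu\rangle=\partial_j\langle c_iu,c_l\partial_lu\rangle-\partial_l\langle c_iu,c_l\partial_ju\rangle\qquad(j\le i,\ i\ne l),$$
$$2x_a\langle c_i\partial_ju,b_au\rangle=x_a\,\partial_j\langle c_iu,b_au\rangle\qquad(j\le i).$$
These identities hold because $c_lc_i$ is skew and $b_ac_i$ is symmetric.

Integrate by parts. The interior terms are $O(\|u\|\|u\|_1)$. A boundary term can occur only if $j=n$, which forces $i=n$, or if $l=n$, which forces $j\le i<n$. The boundary integrands are therefore multiples of
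$$\langle c_nu,c_l\partial_lu\rangle\quad(l<n),\qquad \langle c_iu,c_n\partial_ju\rangle\quad(i,j<n),\qquad \langle c_nu,b_au\rangle .$$
All three vanish by (1). This proves (2).

**Step 2: the count.** For $N\ge1$, define spaces of functions of one variable:
$$F_a=\operatorname{span}\{x_a^me^{-x_a^2/2}\}_{0\le m\le N},\qquad G_a=\operatorname{span}\{x_a^me^{-x_a^2/2}\}_{0\le m\le N-1},$$
$$F_n=\operatorname{span}\{\cos mx_n\}_{0\le m\le N},\qquad G_n=\operatorname{span}\{\sin mx_n\}_{1\le m\le N}.$$
Let $V_N$ be the span of all functions
$$f_1(x_1)\cdots f_n(x_n)\,\omega_I,\qquad f_i\in G_i\ \text{ for }i\in I,\qquad f_i\in F_i\ \text{ for }i\notin I .$$
These are admissible, because the sines vanish at $0$ and $\pi$. The spaces $V_N$ increase with $N$, and their union is dense in $L^2$ by completeness.

The operator $T$ is a linear combination of
$$c_a\partial_a+x_ab_a=E_a(x_a+\partial_a)+E_a^*(x_a-\partial_a)\qquad\text{and}\qquad c_n\partial_n=E_n\partial_n-E_n^*\partial_n .$$
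In each case the operator accompanying $E_i$ maps $F_i$ to $G_i$, and the one accompanying $E_i^*$ maps $G_i$ to $F_i$. Hence $TV_N\subset V_N$.

Split $V_N$ according to the parity of $|I|$. Since $\dim F_i=N+1$ and $\dim G_i=N$,
$$\dim V_N^{\rm even}-\dim V_N^{\rm odd}=\sum_I(-N)^{|I|}(N+1)^{n-|I|}=\big((N+1)-N\big)^n=1 .$$
So the linear system
$$u\in V_N^{\rm even},\qquad Bu\perp V_N^{\rm odd}$$
has more unknowns than equations. Choose a solution $u_N$ with $\|u_N\|=1$. Since $B$ reverses parity, $Bu_N$ is orthogonal to all of $V_N$. In particular $(Bu_N,Tu_N)=0$, and (2) gives
$$\|u_N\|_1\le C/\alpha. \tag{3}$$

**Step 3: the limit.** By (3), the $u_N$ are bounded in $H^1$, and $\int_{|x'|>r}|u_N|^2\le (C/\alpha)^2r^{-2}$. By Rellich's theorem we may pass to a subsequence that converges in $L^2(X)$ to some $u_\infty$ with $\|u_\infty\|=1$.

Also by (3), the sequence $Bu_N$ is bounded in $L^2$. It is eventually orthogonal to each $V_m$, so it tends weakly to $0$. By Mazur's lemma, some convex combination $v_m$ of the terms $u_N$ with $N\ge m$ satisfies $\|Bv_m\|<1/m$. These $v_m$ are admissible and converge to $u_\infty$. ∎

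## 4. Witten's inequality

**Proposition 2.** *Let $q$ be a Lipschitz symmetric 2-tensor on $M$, and let $\kappa>0$. Suppose that*
$$\mu_q-|J_q|\ge\kappa\ \text{ a.e.},\qquad \theta_q\le0\ \text{ on }\partial_-M,\qquad\theta_q\ge0\ \text{ on }\partial_+M .$$
*Take $h=\frac12\operatorname{tr}q$. If $\varepsilon>0$ is small, then $\int_X|Bu|^2\ge\frac\kappa4\int_X|u|^2$ for all admissible $u$.*

*Proof.* Components now refer to the frame $e_i$. Define vector fields $W^1,\dots,W^n$ by $W^l_j=\langle c_ju,b_lu\rangle$. Since $|c(\xi)u|=|\xi||u|$ and $b_lc_j$ is symmetric,
$$|W^l|\le|u|^2,\qquad \nabla_iW^l_j=-2\langle\nabla_iu,c_jb_lu\rangle,\qquad\operatorname{div}W^l=2\langle Du,b_lu\rangle. \tag{4}$$
On $\partial X$, (1) gives $W^n=|u|^2\nu$ and $W^a\perp\nu$.

We apply the divergence theorem to the field
$$Y_i=\langle u,\nabla_iu+c_iDu\rangle+\tfrac12\big(q-(\operatorname{tr}q)g\big)(W^n,e_i).$$

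*In the interior.* By the Schrödinger–Lichnerowicz formula, the first summand has divergence $|\nabla u|^2-|Du|^2+\frac R4|u|^2$. By (4), the second has divergence
$$\tfrac12J_q(W^n)-\sum_{i,j}q_{ij}\langle\nabla_iu,c_jb_nu\rangle-2h\langle Du,b_nu\rangle .$$
Adding these and completing both squares gives
$$\operatorname{div}Y=\sum_i\Big|\nabla_iu-\tfrac12\sum_jq_{ij}c_jb_nu\Big|^2-|Du+hb_nu|^2+\tfrac12\big(\mu_q|u|^2+J_q(W^n)\big).$$
Hence
$$\operatorname{div}Y\ge\tfrac\kappa2|u|^2-|Du+hb_nu|^2. \tag{5}$$

*On the boundary.* Differentiating $c(\nu)u=b_nu$ along $e_a$ gives $c(\nabla_a\nu)u=(b_n-c_n)\nabla_au$. Pair this with $c_au$, sum over $a$, and use $b_nu=c_nu$:
$$H|u|^2=\sum_a\langle\nabla_au,(b_n+c_n)c_au\rangle=-2\sum_a\langle\nabla_au,c_ac_nu\rangle=-2\langle u,\nabla_nu+c_nDu\rangle .$$
Together with $W^n=|u|^2\nu$, this gives $Y_n=-\frac12\theta_q|u|^2$. By the signs of $\theta_q$, the outward flux of $Y$ is nonpositive on both boundary components. Integrating (5) therefore yields
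$$\int_X|Du+hb_nu|^2\ge\frac\kappa2\int_X|u|^2 .$$

*The linear potential.* Expand $|Bu|^2$ and discard the nonnegative $\varepsilon^2$ term. Using $\langle b_nu,b_au\rangle=0$ and (4), we get
$$\int_X|Bu|^2\ge\frac\kappa2\int_X|u|^2+\varepsilon\sum_a\int_Xx_a\operatorname{div}W^a=\frac\kappa2\int_X|u|^2-\varepsilon\sum_a\int_Xdx_a(W^a).$$
There is no boundary term because $W^a\perp\nu$. Finally, $|W^a|\le|u|^2$, and $|dx_a|_g$ is bounded by periodicity. It suffices to choose $\varepsilon$ with $\varepsilon\sum_a\sup|dx_a|_g\le\kappa/4$. ∎

## 5. Proof of the theorem

Suppose that $w=\operatorname{dist}(\partial_-M,\partial_+M)>t_+-t_-$. Put $\ell=(t_+-t_-)/w<1$ and
$$\phi=t_-+\ell\min\{\operatorname{dist}(\cdot,\partial_-M),\,w\},\qquad p=\eta\circ\phi,\qquad q=k-\frac p{n-1}\,g .$$
These are Lipschitz. We have $p=\eta(t_\pm)$ on $\partial_\pm M$, and $|dp|\le\ell\,|\eta'(\phi)|$ almost everywhere. Substituting into the definitions and using the equation for $\eta$ gives
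$$\theta_q=\theta_k-p,\qquad J_q=J_k+dp,$$
$$2\mu_q=2\mu_k+\tfrac n{n-1}p^2-2\lambda p=2\mu_k-\sigma+2|\eta'(\phi)| .$$
Thus $\theta_q\le0$ on $\partial_-M$ and $\theta_q\ge0$ on $\partial_+M$. Moreover,
$$\mu_q-|J_q|\ge(1-\ell)\min_{[t_-,t_+]}|\eta'|>0\quad\text{a.e.}$$
By Proposition 2, the operator $B$ with $h=\frac12\operatorname{tr}q$ and small $\varepsilon$ is bounded below on admissible functions. This contradicts Proposition 1. ∎

**Remarks.**

1. With $q=0$ and a product metric, the two propositions show that $\mathbb T^{n-1}$ has no metric of positive scalar curvature. So the argument reproves that theorem of [SY, GL] and does not rely on it.
2. If $\operatorname{tr}k$ is not constant, $2\mu_q$ gains the term $2p(\lambda-\operatorname{tr}k)$ and nothing else changes. The proof therefore also works when $\operatorname{tr}k\le\lambda$ and $\eta\ge0$. This includes the non-CMC variant at the end of Section 2 of [CW].
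3. The count uses the coordinates on the universal cover of the torus. We make no claim about the extensions in [CW] to bands of other topological types.
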